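\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\actson}{\curvearrowright}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{An Elementary Computation of the Sofic Entropy of Gaussian Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

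\begin{abstract}
Hayes computed the sofic entropy of the Gaussian action of an orthogonal representation in terms of the decomposition of that representation with respect to the regular one. We give a short proof of his theorem, covering both the singular and the absolutely continuous case. Reducing the Gaussian variables modulo one gives a compact model, in which the computation comes down to Chebyshev's inequality and two finite-dimensional estimates. No operator algebras are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of Hayes's formula for the entropy of Gaussian actions of sofic groups. Sofic entropy was introduced by Bowen \cite{Bow} and extended to all probability measure-preserving actions by Kerr and Li \cite{KLi}. It is the exponential growth rate of the number of finite models of an action, and it takes the value $-\infty$ when there are no such models. For amenable groups it is the classical entropy \cite{BowAm,KLiAm}.

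An orthogonal representation $\rho$ of a countable group $\Gamma$ gives rise to a Gaussian action $\Gamma\actson(X_\rho,\mu_\rho)$, whose definition is recalled in Section \ref{S:Gauss}. Its entropy depends on how $\rho$ compares with the left regular representation $\lambda$ on $\ell^2(\Gamma,\RR)$. We write $\rho\ll\lambda$ when $\rho$ embeds into $\lambda^{\oplus\infty}$. We write $\rho\perp\lambda$, and call $\rho$ \emph{singular}, when the only subrepresentation of $\rho$ that embeds into $\lambda$ is zero. Every separable $\rho$ splits as $\rho_a\oplus\rho_s$ with $\rho_a\ll\lambda$ and $\rho_s\perp\lambda$: for $\rho_a$, take the sum of a maximal orthogonal family of subrepresentations that embed into $\lambda$.

\begin{theorem}[Hayes \cite{HayesGauss}]\label{T:main}
Suppose that $\Sigma$ is a sofic approximation of a countable group $\Gamma$, and that $\rho=\rho_a\oplus\rho_s$ is an orthogonal representation of $\Gamma$ on a separable real Hilbert space, where $\rho_a\ll\lambda$ and $\rho_s\perp\lambda$. Put $h_s=h_{\Sigma,\mu_{\rho_s}}(X_{\rho_s},\Gamma)$. Then
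\[
h_{\Sigma,\mu_\rho}(X_\rho,\Gamma)=
\begin{cases}
-\infty&\text{if }h_s=-\infty,\\
0&\text{if }h_s\ne-\infty\text{ and }\rho_a=0,\\
\infty&\text{if }h_s\ne-\infty\text{ and }\rho_a\ne0.
\end{cases}
\]
\end{theorem}

Since classical entropy is nonnegative, the first case does not occur for amenable groups.

\begin{cor}[Hayes \cite{HayesGauss}]
If $\Gamma$ is amenable, the classical entropy of $\Gamma\actson(X_\rho,\mu_\rho)$ is $0$ when $\rho_a=0$ and $\infty$ otherwise.
\end{cor}

The proof in \cite{HayesGauss}, which is surveyed in \cite[Section 3.5]{BowEx}, is the only proof of the whole theorem that we know. For $\rho\ll\lambda$ it reduces to a cyclic representation, and realizes this by a real projection in the group von Neumann algebra $L(\Gamma)$ using the Powers--St\o rmer inequality. It then extends $\Sigma$ to $L(\Gamma)$ and samples from Gaussian measures on the ranges of approximating projections. Counting the resulting models requires a new formula for entropy on noncompact spaces, involving tightness conditions. The singular case is deduced from a separate spectral theorem of Hayes \cite[Theorem 4.4]{HayesPolish}, which rests on $C^*$-algebraic methods. Seward \cite{Seward} later treated the singular case for Rokhlin entropy, by means of his generalization of Sinai's factor theorem. We use none of these results. The only outside input from entropy theory is the standard description of sofic entropy for shifts over a compact alphabet.

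Let us describe what makes the proof short. First, we read the Gaussian variables modulo one. This loses no information and makes the model compact, so tightness never arises. Second, when $\rho\ll\lambda$ we do not model the Gaussian measure exactly. Given a neighborhood of it, we truncate the vectors that define it and obtain a finite moving average of white noise, which any sofic approximation can simulate. The difficulty is that the count of models must not degrade as the truncation is removed, and there is no control on the operator norms of the moving averages. The main point of the paper is that no such control is needed. Lemma \ref{L:smallball} gives a sufficient small ball estimate from two numbers: the variance of the process at a site, and its correlation with the noise at that site. Both are stable under truncation.

Several ingredients come from earlier work. The use of Gaussian random models is due to Hayes \cite{HayesGauss}, and linear images of i.i.d.\ noise taken modulo one appear in his work on algebraic actions \cite{HayesMax}. Lemma \ref{L:LLN} is a version of Bowen's second moment argument for Bernoulli shifts \cite[Theorem 8.1]{Bow}. Kerr \cite{Kerr} used local approximations of a factor map to bound the entropy of Bernoulli factors from below. The greedy selection in Lemma \ref{L:smallball} is Gram--Schmidt with pivoting \cite{BG}, and serves as a crude substitute for restricted invertibility \cite{BT}. In the singular case we follow the strategy of \cite{HayesPolish}, which is to confine the models near a subspace of small dimension. There the simplification is that the two vector estimates of Lemma \ref{L:separate} suffice, again with no bound on operator norms.

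\section{Preliminaries on Sofic Entropy}

Throughout, $\NN=\{0,1,2,\dots\}$ and $[d]=\{1,\dots,d\}$. All Hilbert spaces and function spaces are real.

\begin{definition}
A \emph{sofic approximation} of $\Gamma$ is a sequence $\Sigma=(\sigma_i\colon\Gamma\to S_{d_i})$ of maps into symmetric groups, with $d_i\to\infty$, that has the following property. For fixed $g,h\in\Gamma$, all but $o(d_i)$ points $j\in[d_i]$ satisfy $\sigma_i(g)\sigma_i(h)j=\sigma_i(gh)j$ and, if $g\neq h$, also $\sigma_i(g)j\ne\sigma_i(h)j$.
\end{definition}

The condition $d_i\to\infty$ is automatic for infinite groups. For finite groups it is the usual convention, and Theorem \ref{T:main} needs it already for the trivial group. We fix $\Gamma$ and $\Sigma$ from now on. Changing each permutation on $o(d_i)$ points does not affect entropy, so we assume that $\sigma_i(e)$ is the identity.

Let $(K,\Delta)$ be a compact metric space, and let $\Gamma$ act on $K^\Gamma$ by $(gx)(h)=x(g^{-1}h)$. For $\phi\in K^{d_i}$ and $j\in[d_i]$, define $\Pi_j\phi\in K^\Gamma$ and the empirical measure $P_\phi\in\Prob(K^\Gamma)$ by
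\[
(\Pi_j\phi)(g)=\phi(\sigma_i(g)^{-1}j),\qquad P_\phi=\frac1{d_i}\sum_{j=1}^{d_i}\delta_{\Pi_j\phi}.
\]
For $\cO\subseteq\Prob(K^\Gamma)$, the set of \emph{$\cO$-good models} is $\Omega(\cO,\sigma_i)=\{\phi\in K^{d_i}:P_\phi\in\cO\}$. We give $K^{d_i}$ the metric $\frac1{d_i}\sum_j\Delta(\phi(j),\psi(j))$, and write $S_\varepsilon(\Omega)$ for the least number of closed $\varepsilon$-balls needed to cover a subset $\Omega$.

\begin{theorem}[{\cite[Section 3]{Austin}}]\label{T:formula}
For every invariant $\mu\in\Prob(K^\Gamma)$, the sofic entropy of Bowen and Kerr--Li is
\[
h_{\Sigma,\mu}(K^\Gamma,\Gamma)=\sup_{\varepsilon>0}\ \inf_{\cO}\ \limsup_{i\to\infty}\frac1{d_i}\log S_\varepsilon(\Omega(\cO,\sigma_i)),
\]
where $\cO$ runs over the weak$^*$ open neighborhoods of $\mu$ and $\log0=-\infty$.
\end{theorem}

Austin uses right shifts, which correspond to ours under $g\mapsto g^{-1}$. He also centers the balls in $\Omega$, which changes $\varepsilon$ by at most a factor of two. The formula applies to every measure-preserving action on a standard probability space $(Y,\nu)$: entropy is an isomorphism invariant, and a Borel injection $\iota\colon Y\to[0,1]$ gives the equivariant injection $y\mapsto(\iota(g^{-1}y))_{g\in\Gamma}$.

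We record two immediate consequences of the formula.
\begin{enumerate}
\item[(E1)] If $\Omega(\cO,\sigma_i)$ is nonempty for infinitely many $i$ for every neighborhood $\cO$ of $\mu$, then the entropy is at least $0$. Otherwise it is $-\infty$.
\item[(E2)] If $h_{\Sigma,\nu}(Y,\Gamma)=-\infty$, then $h_{\Sigma,\mu\otimes\nu}(X\times Y,\Gamma)=-\infty$ for every action $\Gamma\actson(X,\mu)$.
\end{enumerate}
For (E2), realize the product on $(K\times L)^\Gamma=K^\Gamma\times L^\Gamma$, note that the second marginal of $P_{(\phi,\psi)}$ is $P_\psi$, and apply (E1). We always give $K\times L$ the sum of the two metrics.

\section{Covering Numbers and Small Balls}

This section contains the two finite-dimensional estimates. The first is standard and will give the upper bound on entropy. For $v\in\RR^d$ we write $\|v\|_2^2=\frac1d\sum_jv(j)^2$.

\begin{lemma}\label{L:cover}
Let $A\in M_d(\RR)$ and $R,\varepsilon>0$. The set $\{Av:\|v\|_2\le R,\ \|Av\|_2\le R\}$ can be covered by at most
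\[
(1+2R/\varepsilon)^{(R/\varepsilon)^2\Tr(AA^t)}
\]
closed $\|\cdot\|_2$-balls of radius $2\varepsilon$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the eigenvectors of $AA^t$ with eigenvalue greater than $(\varepsilon/R)^2$, so that $\dim W\le(R/\varepsilon)^2\Tr(AA^t)$. The orthogonal projection $Q$ onto $W^\perp$ satisfies $\|QA\|^2=\|QAA^tQ\|\le(\varepsilon/R)^2$. Hence each $Av$ in our set lies within $\varepsilon$ of $(1-Q)Av$, which belongs to the ball of radius $R$ in $W$. A maximal $\varepsilon$-separated subset of that ball is $\varepsilon$-dense in it, and has at most $(1+2R/\varepsilon)^{\dim W}$ points by comparison of volumes.
\end{proof}

The second estimate will give the lower bound. Let $\TT=\RR/\ZZ$, and let $|t|_\TT$ be the distance from $t$ to $0$ in $\TT$. Real numbers appearing inside $|\cdot|_\TT$ are read modulo one.

\begin{lemma}\label{L:smallball}
Let $0<c\le1$. Let $x_1,\dots,x_d$ be centered jointly Gaussian random variables, and let $z_1,\dots,z_d$ be orthonormal in $L^2$ of the same probability space. Suppose that
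\[
\sum_{j=1}^d\EE x_j^2\le d\qquad\text{and}\qquad\sum_{j=1}^d\EE x_jz_j\ge cd.
\]
Then for all $y\in\TT^d$ and $0<\varepsilon\le c/4$,
\[
\PP\Big(\frac1d\sum_{j=1}^d|x_j-y_j|_\TT\le\varepsilon\Big)\le\exp(d)\Big(\frac{4\varepsilon}{c}\Big)^{c^2d/4}.
\]
\end{lemma}

\begin{proof}
Choose indices $j_1,j_2,\dots$, for as long as possible, so that $x_{j_l}$ is at $L^2$-distance more than $c/2$ from the span of $x_{j_1},\dots,x_{j_{l-1}}$. These indices are distinct. Say that $k$ of them are chosen, and let $P$ be the orthogonal projection onto the span of $x_{j_1},\dots,x_{j_k}$. No further choice is possible, so $\|x_j-Px_j\|\le c/2$ for every $j$. Since the $z_j$ are orthonormal, $\sum_j\|Pz_j\|^2\le\Tr P=k$. By the Cauchy--Schwarz inequality,
\[
cd\le\sum_j\ip{x_j-Px_j,z_j}+\sum_j\ip{x_j,Pz_j}\le\frac{cd}2+\sqrt{dk}.
\]
Therefore $k\ge c^2d/4$.

Conditionally on $x_{j_1},\dots,x_{j_{l-1}}$, the variable $x_{j_l}$ is normal with standard deviation more than $c/2$. Its conditional density $p$ is thus unimodal and at most $1/c$. In the sum $\sum_{n\in\ZZ}p(t+n)$, set aside a largest term. Every other term is at most the integral of $p$ over the adjacent unit interval on the side of that largest term. So the conditional density of $x_{j_l}$ modulo one is at most $1/c+1\le2/c$, and
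\[
\EE\big[\exp(-|x_{j_l}-y_{j_l}|_\TT/\varepsilon)\bigm|x_{j_1},\dots,x_{j_{l-1}}\big]\le\frac2c\int_\RR\exp(-|t|/\varepsilon)\,dt=\frac{4\varepsilon}c.
\]
Using this for $l=k,\dots,1$ in turn gives
\[
\EE\exp\Big(-\frac1\varepsilon\sum_{l=1}^k|x_{j_l}-y_{j_l}|_\TT\Big)\le\Big(\frac{4\varepsilon}c\Big)^k\le\Big(\frac{4\varepsilon}c\Big)^{c^2d/4}.
\]
On the event in the statement, the exponential on the left is at least $\exp(-d)$. Markov's inequality finishes the proof.
\end{proof}

\section{Entropy of Gaussian Actions}

\subsection{A Compact Model for Gaussian Actions}\label{S:Gauss}

\begin{definition}
Let $\rho$ be an orthogonal representation of $\Gamma$ on a separable Hilbert space $\cH$. Its \emph{Gaussian action} is a measure-preserving action on a standard probability space $(X_\rho,\mu_\rho)$, together with a linear isometry $\omega\colon\cH\to L^2(X_\rho,\mu_\rho)$, such that the functions $\omega(\zeta)$ are centered Gaussian, generate the $\sigma$-algebra modulo null sets, and satisfy $\omega(\rho(g)\zeta)=\omega(\zeta)\circ g^{-1}$.
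\end{definition}

This action exists and is unique up to isomorphism, and a direct sum of representations gives the product of their actions; see \cite{Kechris}. The unitaries by which it is defined in \cite{HayesGauss} are $\exp(\sqrt{-2\pi}\,\omega(\zeta))$.

For the rest of the paper,
\[
K=\TT^\NN,\qquad\Delta(s,t)=\sum_{n\ge0}2^{-n}|s_n-t_n|_\TT.
\]
A sequence $\xi=(\xi_n)_{n\in\NN}$ in $\cH$ defines an equivariant map
\[
\Phi_\xi\colon X_\rho\to K^\Gamma,\qquad\Phi_\xi(x)(g)_n=\omega(\rho(g)\xi_n)(x)\bmod1.
\]
Let $\mu_\xi=(\Phi_\xi)_*\mu_\rho$. This measure depends only on the inner products between the vectors $\rho(g)\xi_n$, so it is unchanged if we pass to a representation containing $\rho$.

\begin{proposition}\label{P:model}
\begin{enumerate}
\item[(i)] If $\xi$ is dense in $\cH$, then $x\mapsto\Phi_\xi(x)(e)$ generates the $\sigma$-algebra of $X_\rho$ modulo null sets. In particular, $\Phi_\xi$ is an isomorphism onto $\Gamma\actson(K^\Gamma,\mu_\xi)$.
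\item[(ii)] If $\xi^{(k)}_n\to\xi_n$ as $k\to\infty$ for every $n$, then $\mu_{\xi^{(k)}}\to\mu_\xi$ in the weak$^*$ topology.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Each $\sin(2\pi\omega(\xi_n))$ is a function of $\Phi_\xi(x)(e)$. Taking $L^2$-limits, the same holds for $\sin(2\pi\omega(\zeta))$ for all $\zeta\in\cH$. It then holds for $\omega(\zeta)=\lim_{m\to\infty}\frac m{2\pi}\sin(2\pi\omega(\zeta/m))$.

(ii): Every coordinate of $\Phi_{\xi^{(k)}}$ converges in measure to the corresponding coordinate of $\Phi_\xi$.
\end{proof}

\subsection{Singular Representations}

For a finitely supported $a\colon\Gamma\to\RR$, put $\rho(a)=\sum_ga(g)\rho(g)$, and define the matrix $\sigma_i(a)$ by
\[
(\sigma_i(a)v)(j)=\sum_ga(g)\,v(\sigma_i(g)^{-1}j),\qquad v\in\RR^{d_i}.
\]
All but $o(d_i)$ rows of this matrix have the nonzero values of $a$ in distinct positions, and the norms of the other rows are bounded independently of $i$. Hence
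\begin{equation}\label{E:trace}
\frac1{d_i}\Tr(\sigma_i(a)\sigma_i(a)^t)\to\|a\|_{\ell^2}^2.
\end{equation}

Singularity enters only through the next lemma. It is a weak form of \cite[Proposition 4.2]{HayesPolish}, and its proof is the projection argument from the double commutant theorem.

\begin{lemma}\label{L:separate}
Suppose that $\rho\perp\lambda$. For every $\zeta\in\cH$ and $\eta>0$ there is a finitely supported $a\colon\Gamma\to\RR$ with $\|\rho(a)\zeta-\zeta\|<\eta$ and $\|a\|_{\ell^2}<\eta$.
\end{lemma}

\begin{proof}
Every bounded equivariant operator $T\colon\cH\to\ell^2(\Gamma)$ is zero, because the partial isometry in its polar decomposition embeds the subrepresentation $(\ker T)^\perp$ into $\lambda$. Let $V\subseteq\cH\oplus\ell^2(\Gamma)$ be the closure of the space of all pairs $(\rho(a)\zeta,a)$. It is invariant under $\rho\oplus\lambda$, so the orthogonal projection $P$ onto $V$ is equivariant. One off-diagonal block of $P$ is an operator $T$ as above and the other is its transpose, so $P$ is block diagonal. As $P$ fixes $(\zeta,\delta_e)$, it fixes $(\zeta,0)$. Thus $(\zeta,0)\in V$.
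\end{proof}

\begin{theorem}\label{T:upper}
If $\rho\perp\lambda$, then $h_{\Sigma,\mu_\rho}(X_\rho,\Gamma)\le0$.
\end{theorem}

\begin{proof}
Fix a dense sequence $\xi$ in $\cH$, and identify $(X_\rho,\mu_\rho)$ with $(K^\Gamma,\mu_\xi)$. Let $0<\varepsilon<1$ and $\delta>0$. We first control one coordinate $n\in\NN$ of the alphabet.

Put $R=\|\xi_n\|+1$. By Lemma \ref{L:separate}, choose $a$ with
\begin{equation}\label{E:choice}
\|\rho(a)\xi_n-\xi_n\|<\varepsilon,\qquad(R/\varepsilon)^2\log(1+2R/\varepsilon)\,\|a\|_{\ell^2}^2<\delta.
\end{equation}
For $f\in C(K)$, define continuous functions on $K^\Gamma$ by
\[
f_e(x)=f(x(e)),\qquad f_a(x)=\sum_ga(g)f(x(g))=\sum_ga(g)f_e(g^{-1}x).
\]
By Proposition \ref{P:model}(i) and the density of continuous functions in $L^2$, we can make $f_e$ as close as we like to $\omega(\xi_n)$ in $L^2(\mu_\xi)$. Since $a$ is fixed, $f_a$ is then as close as we like to $\omega(\rho(a)\xi_n)$. Also $x(e)_n=\omega(\xi_n)(x)\bmod1$ almost everywhere. So for a suitable $f$, the measure $\kappa=\mu_\xi$ satisfies
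\[
\int f_e^2\,d\kappa<R^2,\qquad\int f_a^2\,d\kappa<R^2,\qquad\int|x(e)_n-f_a(x)|_\TT\,d\kappa(x)<\varepsilon.
\]
The integrands are continuous, so these inequalities define an open neighborhood $\cO_n$ of $\mu_\xi$.

Let $\phi\in\Omega(\cO_n,\sigma_i)$ and put $v=f\circ\phi\in\RR^{d_i}$. Then $f_e(\Pi_j\phi)=v(j)$ and $f_a(\Pi_j\phi)=(\sigma_i(a)v)(j)$, so the three inequalities for $\kappa=P_\phi$ say that
\[
\|v\|_2<R,\qquad\|\sigma_i(a)v\|_2<R,\qquad\frac1{d_i}\sum_j|\phi(j)_n-(\sigma_i(a)v)(j)|_\TT<\varepsilon.
\]
Apply Lemma \ref{L:cover} to $A=\sigma_i(a)$, using \eqref{E:trace} and \eqref{E:choice}. For large $i$ we obtain a set of at most $\exp(\delta d_i)$ vectors in $\RR^{d_i}$ such that, for every $\phi\in\Omega(\cO_n,\sigma_i)$, some $s$ in the set satisfies $\frac1{d_i}\sum_j|\phi(j)_n-s(j)|_\TT\le3\varepsilon$.

Now choose $N$, depending only on $\varepsilon$, with $2^{-N}\le\varepsilon$, and let $\cO=\bigcap_{n<N}\cO_n$. Approximate each coordinate $n<N$ as above, and approximate the others by zero. These two groups of coordinates contribute at most $6\varepsilon$ and $\varepsilon$ to the distance, so
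\[
S_{7\varepsilon}(\Omega(\cO,\sigma_i))\le\exp(N\delta d_i)
\]
for large $i$. Since $\delta$ is arbitrary for each $\varepsilon$, Theorem \ref{T:formula} gives the result.
\end{proof}

\subsection{Absolutely Continuous Representations}

We realize $\lambda^{\oplus\infty}$ on $\ell^2(\Gamma\times\NN)$. Let $E\subseteq\Gamma$ and $M\subseteq\NN$ be finite, and let $b=(b_n)_{n\in\NN}$ be a sequence of functions supported in $E\times M$. If $w(g,m)$ are independent standard normal variables, then $\mu_b$ is the law of the moving average
\begin{equation}\label{E:moving}
x(g)_n=\sum_{(h,m)\in E\times M}b_n(h,m)\,w(gh,m)\bmod1.
\end{equation}
We copy this formula onto the sofic approximation. Take independent standard normal variables $z(j,m)$ for $j\in[d_i]$ and $m\in M$, and define a random $\phi_i\in K^{d_i}$ by
\begin{equation}\label{E:random}
\widetilde\phi_i(j)_n=\sum_{(h,m)\in E\times M}b_n(h,m)\,z(\sigma_i(h)^{-1}j,m),\qquad\phi_i=\widetilde\phi_i\bmod1.
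\end{equation}

\begin{lemma}\label{L:LLN}
Let $L$ be a compact metric space, let $\nu\in\Prob(L^\Gamma)$, and let $\cO$ be a neighborhood of $\mu_b\otimes\nu$. There is a neighborhood $\cO'$ of $\nu$ with the following property. If $\psi_i\in\Omega(\cO',\sigma_i)$ are given for infinitely many $i$, then along those $i$,
\[
\PP\big((\phi_i,\psi_i)\in\Omega(\cO,\sigma_i)\big)\to1.
\]
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, we may shrink $\cO$ so that it is defined by finitely many conditions
\[
\Big|\int f\otimes f'\,d\kappa-\int f\,d\mu_b\int f'\,d\nu\Big|<2\delta.
\]
Here $f\in C(K^\Gamma)$ and $f'\in C(L^\Gamma)$ are bounded by $1$ in absolute value, and $f$ depends only on the coordinates in a finite set $F\subseteq\Gamma$. Let $\cO'$ be defined by the corresponding conditions $|\int f'\,d\kappa'-\int f'\,d\nu|<\delta$. It suffices to show, for each pair $f,f'$, that
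\[
T_i=\int f\otimes f'\,dP_{(\phi_i,\psi_i)}-\int f\,d\mu_b\int f'\,dP_{\psi_i}=\frac1{d_i}\sum_j\Big(f(\Pi_j\phi_i)-\int f\,d\mu_b\Big)f'(\Pi_j\psi_i)
\]
tends to zero in probability.

The variable $f(\Pi_j\phi_i)$ depends only on the noise $z(k,\cdot)$ at the sites $k$ in
\[
N_j=\{\sigma_i(h)^{-1}\sigma_i(g)^{-1}j:g\in F,\ h\in E\}.
\]
For all but $o(d_i)$ points $j$, we have $\sigma_i(h)^{-1}\sigma_i(g)^{-1}j=\sigma_i(gh)^{-1}j$ for all $g\in F$ and $h\in E$, and the map $t\mapsto\sigma_i(t)^{-1}j$ is injective on $FE$. For such $j$, the restriction of $\Pi_j\phi_i$ to $F$ is given by \eqref{E:moving} with the independent variables $w(t,m)=z(\sigma_i(t)^{-1}j,m)$. Thus $\EE f(\Pi_j\phi_i)=\int f\,d\mu_b$ for these $j$, and so $\EE T_i\to0$.

Since the $\sigma_i(g)$ are permutations, each $N_j$ meets $N_{j'}$ for at most $|E|^2|F|^2$ values of $j'$. Summands with disjoint sets $N_j$ are independent, and each summand has variance at most $1$. Hence $\Var T_i\le|E|^2|F|^2/d_i\to0$, and Chebyshev's inequality applies.
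\end{proof}

\begin{theorem}\label{T:lower}
Suppose that $\rho\ne0$ and $\rho\ll\lambda$. Let $\Gamma\actson(Y,\nu)$ be a measure-preserving action on a standard probability space with $h_{\Sigma,\nu}(Y,\Gamma)\ne-\infty$. Then
\[
h_{\Sigma,\mu_\rho\otimes\nu}(X_\rho\times Y,\Gamma)=\infty.
\]
\end{theorem}

\begin{proof}
We may assume that $Y=L^\Gamma$ for a compact metric space $L$, and that $\cH$ is a closed invariant subspace of $\ell^2(\Gamma\times\NN)$. By translating and rescaling a nonzero vector, we find $\xi_0\in\cH$, $m_0\in\NN$ and $0<c<1$ with
\[
\|\xi_0\|<1,\qquad\xi_0(e,m_0)>c.
\]
Extend $\xi_0$ to a dense sequence $\xi$ in $\cH$, and identify $(X_\rho,\mu_\rho)$ with $(K^\Gamma,\mu_\xi)$.

Fix $0<\varepsilon\le c/4$ and an open neighborhood $\cO$ of $\mu_\xi\otimes\nu$. For a finite set $E\times M$ containing $(e,m_0)$, let $b_n=\xi_n1_{E\times M}$. By Proposition \ref{P:model}(ii), applied to $\lambda^{\oplus\infty}$, we can take $E\times M$ so large that $\mu_b\otimes\nu\in\cO$. Define $\phi_i$ by \eqref{E:random}, and let $\cO'$ be given by Lemma \ref{L:LLN}. By (E1) there are models $\psi_i\in\Omega(\cO',\sigma_i)$ for infinitely many $i$. For all large $i$ among these,
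\begin{equation}\label{E:half}
\PP\big((\phi_i,\psi_i)\in\Omega(\cO,\sigma_i)\big)\ge\tfrac12.
\end{equation}

Put $x_j=\widetilde\phi_i(j)_0$ and $z_j=z(j,m_0)$. For all but $o(d_i)$ points $j$, the sites $\sigma_i(h)^{-1}j$ with $h\in E$ are distinct, and then
\[
\EE x_j^2=\|b_0\|^2\le\|\xi_0\|^2<1,\qquad\EE x_jz_j=\xi_0(e,m_0)>c.
\]
At the other points both expectations are bounded in absolute value independently of $i$. So the hypotheses of Lemma \ref{L:smallball} hold for large $i$.

If $(\phi_i,\psi_i)$ lies in the $\varepsilon$-ball about a point $(s,t)\in K^{d_i}\times L^{d_i}$, then $\frac1{d_i}\sum_j|x_j-s(j)_0|_\TT\le\varepsilon$. Hence any given $\varepsilon$-ball contains $(\phi_i,\psi_i)$ with probability at most $\exp(d_i)(4\varepsilon/c)^{c^2d_i/4}$. Comparing this with \eqref{E:half}, we obtain
\[
\limsup_{i\to\infty}\frac1{d_i}\log S_\varepsilon(\Omega(\cO,\sigma_i))\ge\frac{c^2}4\log\frac c{4\varepsilon}-1.
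\]
The constant $c$ was chosen before $\cO$ and $\varepsilon$. Taking the infimum over $\cO$ and then letting $\varepsilon\to0$ proves the theorem.
\end{proof}

\subsection{The Entropy Formula}

\begin{proof}[Proof of Theorem \ref{T:main}]
The Gaussian action of $\rho$ is the product of those of $\rho_a$ and $\rho_s$. If $h_s=-\infty$, its entropy is $-\infty$ by (E2). Suppose that $h_s\ne-\infty$. Then $h_s\ge0$ by (E1) and $h_s\le0$ by Theorem \ref{T:upper}, which settles the case $\rho_a=0$. If $\rho_a\ne0$, apply Theorem \ref{T:lower} to $\rho_a$ with $(Y,\nu)=(X_{\rho_s},\mu_{\rho_s})$.
\end{proof}

\end{document}
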